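\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}\newcommand{\Sph}{\mathbb S}
\newcommand{\OA}{\mathcal O_A}\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\coker}{coker}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\Ext}{Ext}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{examples}[thm]{Examples}
\numberwithin{equation}{section}

\begin{document}
\title[Commuting dilation matrices]{$K$-theory of the $C^*$-algebras associated to commuting integer dilation matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
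Commuting $d\times d$ integer dilation matrices $A_1,\dots,A_k$ give an action of $\N^k$ on $\T^d$, and hence a crossed-product $C^*$-algebra. For $k=1$ its $K$-theory was computed by Exel, an Huef and Raeburn, and their answer suggests a general formula in terms of Koszul homology. We show that this formula is false. We compute the integral $K$-theory for $k=2$, where an explicit correction term appears, and for $d\le2$, where none does. We prove that the uncorrected formula is valid at all primes $p>\min(k,d)$, that the bound in $k$ is optimal, and that the bound in $d$ is asymptotically optimal.
\end{abstract}
\maketitle

\section{Introduction}

An integer matrix $A$ with nonzero determinant defines a covering map of $\T^d$, and so an Exel crossed product $C(\T^d)\rtimes\N$. Suppose that $A$ is a \emph{dilation matrix}, meaning that all its eigenvalues have modulus greater than $1$. Exel, an Huef and Raeburn \cite{EHR} proved that the crossed product is then simple and purely infinite. Their main theorem gives its $K$-groups as sums of kernels and cokernels of the maps $1-\varepsilon\Lambda^qA$, where $\varepsilon$ is the sign of $\det A$. This was extended to exact endomorphisms by Cuntz and Vershik \cite{CV}, and to self-similar actions of $\Z^d$ by Miller and Steinberg \cite{MS}.

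A family $A=(A_1,\dots,A_k)$ of commuting matrices has a similar algebra $\OA$ (compare \cite{CV,St}), but its $K$-theory is no longer determined by a six-term sequence. Already for $d=1$ and pairwise coprime integers, the answer was a conjecture of Barlak, Omland and Stammeier \cite{BOS}, later proved by Bruce, Kubota and Takeishi \cite{BKT}. All these results fit one pattern. Let $\varepsilon_i$ be the sign of $\det A_i$, and let $H_{r,q}$ be the $r$th homology group of the Koszul complex of the $k$ operators $1-\varepsilon_i\Lambda^qA_i$ on $\Lambda^q\Z^d$. The pattern is
\begin{equation}\label{koszul}
K_j(\OA)\cong\HH_j(A):=\bigoplus_{r+q+d\,\equiv\, j\ (\mathrm{mod}\ 2)}H_{r,q}.
\end{equation}
We say that \eqref{koszul} \emph{holds at} a prime $p$ if the two sides are isomorphic after tensoring with $\Z_{(p)}$. For $k=1$ it is the formula of \cite{EHR}, whose matrix $B_n$ is conjugate to $\varepsilon\Lambda^{d-n}A$.

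We find that \eqref{koszul} fails as soon as $k=2$, and we find what replaces it. For any two commuting nonsingular integer matrices, $K_*(\OA)$ is the homology of the Koszul complex with one extra term in its differential, given by an explicit polynomial in the matrix entries (Theorem~\ref{thm-pair}). For $d\le2$ and arbitrary $k$ we prove \eqref{koszul} integrally, and obtain closed formulas (Theorem~\ref{thm-positive} and Corollary~\ref{cor-two}).

We also locate the primes at which \eqref{koszul} can fail. It holds at every $p>\min(k,d)$ (Theorem~\ref{thm-positive}). On the other hand, for every prime $p$ it fails at $p$ for some family of $k=p$ dilation matrices, and for some family of dilation matrices of size
\[
d_p:=\min\big(2p,\ p+1+4\lceil\sqrt{p-1}\,\rceil\big)
\]
(Theorem~\ref{thm-negative}). So for given $k$ the exceptional primes are exactly those with $p\le k$, and the least dimension in which $p$ is exceptional is $p+O(\sqrt p)$.

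Our arguments use stable homotopy theory, and several ideas come from elsewhere. The passage to an action on $\R^d$ is in the spirit of Cuntz--Li duality \cite{CL}. Separating exterior powers with scalar matrices is Lieberman's trick. The homological half of our correction term goes back to Charlap and Vasquez \cite{ChV} (see also \cite{PS}). Non-degenerate spectral sequences for semidirect products were found by Totaro \cite{To} and by Langer and L\"uck \cite{LL}. The extension class behind our counterexamples is, up to duality, the one studied by Petrov \cite{Pe}, who also used $\F_{p^2}$ to detect it. Here it must be detected on abelian groups, and in the smallest possible rank.

Two things remain open. We do not know the exact least dimension between $p$ and $d_p$. And when $k,d\ge3$, at primes $p\le\min(k,d)$ we have only the topological description in Proposition~\ref{prop-model}.

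\section{Crossed products by commuting endomorphisms}

We fix commuting matrices $A_1,\dots,A_k\in M_d(\Z)$ with nonzero determinants. For $n\in\Z^k$ we write $A^n=\prod A_i^{n_i}$, and $\varepsilon(n)$ for the sign of $\det A^n$.

\subsection{The algebras}
Let $\OA$ be the $C^*$-algebra of the Deaconu--Renault groupoid
\[
\mathcal G_A=\{(x,m-n,y)\in\T^d\times\Z^k\times\T^d: m,n\in\N^k,\ A^mx=A^ny\},
\]
where $\T^d=\R^d/\Z^d$. For $k=1$ this is Exel's crossed product \cite{EV}. Put $N=\bigcup_nA^{-n}\Z^d$ and $\Gamma=N\rtimes\Z^k$. The group $\Gamma$ is torsion-free and amenable, and acts on $\R^d$ by $(v,n)y=A^ny+v$.

\begin{lemma}\label{lem-morita}
The algebra $\OA$ is Morita equivalent to $C_0(\R^d)\rtimes\Gamma$.
\end{lemma}

\begin{proof}
The triple $(x+\Z^d,n,y+\Z^d)$ lies in $\mathcal G_A$ exactly when $x-A^{-n}y\in N$. So the pullback of $\mathcal G_A$ to $\R^d$ is the transformation groupoid of $\Gamma$, and \cite{MRW} applies.
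\end{proof}

We call the $A_i$ \emph{independent} if $A^n\ne1$ for all $n\ne0$.

\begin{prop}\label{prop-simple}
If the $A_i$ are independent dilation matrices, then $\OA$ is a Kirchberg algebra satisfying the UCT. It is therefore determined up to stable isomorphism by its $K$-groups.
\end{prop}

\begin{proof}
Since $\|A_1^{-n}\|\to0$, the group $N$ is dense, and $\Gamma$ acts minimally. Nontrivial elements act by nontrivial affine maps, so the action is topologically free, and the crossed product is simple \cite{AS}. Every ball centred in $N$ is strictly contracted by a conjugate of a power of $A_1^{-1}$, so the crossed product is purely infinite \cite{LS}. Amenability gives nuclearity and the UCT \cite{Tu}. All these properties are Morita invariant, and the last assertion is the Kirchberg--Phillips theorem.
\end{proof}

\subsection{A topological model}
We use the $\infty$-category of spectra \cite{Lu}. An action of a monoid $P$ on a spectrum $Z$ is a functor on the one-object category $P$, and $Z_{hP}$ is its colimit. Maps and homotopies between spectra with actions are always taken in the functor category. If $\N^k$ acts with generators $t_i$, then $Z_{h\N^k}$ is the total cofibre of a cube with edges $1-t_i$. It equals $Z_{h\Z^k}$ if the $t_i$ are invertible.

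Let $\R_\varepsilon$ be the line on which $\Z^k$ acts by $\varepsilon$, let $S^\varepsilon$ be the desuspension of its one-point compactification, and put
\[
Y=(S^\varepsilon\wedge\Sigma^\infty BN_+)_{h\Z^k}.
\]

\begin{prop}\label{prop-model}
We have $K_j(\OA)\cong K_{j+d}(Y)$, and these groups are finitely generated. Moreover $H_r(\Z^k,\varepsilon\otimes\Lambda^qN)\cong H_{r,q}$.
\end{prop}

\begin{proof}
We use the theorem of Higson and Kasparov for the torsion-free amenable group $\Gamma$ (\cite{HK}; see also \cite[\S\S7--8]{MN}). It says that the assembly map is an isomorphism for all coefficients, and that $KK^\Gamma(B,B')\to RKK^\Gamma(E\Gamma;B,B')$ is bijective.

The affine bundle $E\Gamma\times_\Gamma(\R^d\oplus\R_\varepsilon)$ has a section, so it is isomorphic to an oriented vector bundle pulled back from $\T^k$. This bundle is $\mathrm{Spin}^c$ because $H^3(\T^k,\Z)$ is torsion-free. The Thom isomorphism \cite{Ka} therefore gives a $KK^\Gamma$-equivalence of degree $d+1$ between $C_0(\R^d\oplus\R_\varepsilon)$ and $\C$. Since $\R_\varepsilon^2$ is a complex representation, $C_0(\R_\varepsilon)$ is its own tensor inverse in $KK^\Gamma$. Thus, with $Z$ running over the cocompact subcomplexes of $E\Gamma$,
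\[
K_j(\OA)\cong\varinjlim KK^\Gamma_j(C_0(Z),C_0(\R^d))\cong\varinjlim KK_{j+d+1}(C_0(Z\times_\Gamma\R_\varepsilon),\C).
\]
The last group is the reduced $K$-homology of the Thom space of $E\Gamma\times_\Gamma\R_\varepsilon$, whose suspension spectrum is $\Sigma Y$.

Next, $\Lambda^qN$ is the direct limit of $\Lambda^q\Z^d$ under $\prod_i\varepsilon_i\Lambda^qA_i$, and this operator induces the identity on Koszul homology. This gives the last assertion. The Pontryagin product identifies both $H_*(BN)$ and $K_*(BN)$ naturally with $\Lambda N$. So the homotopy orbit spectral sequences show that $H_*(Y)$ and $K_*(Y)$ are finitely generated.
\end{proof}

\section{Two commuting matrices}

For $v=\sum v_ae_a\in\Z^m$, put $\varphi(v)=\sum_{a<b}v_av_b\,e_a\wedge e_b$. For an integer matrix $B:\Z^n\to\Z^m$, define $\alpha_B:\Lambda\Z^n\to\Lambda\Z^m$ on the standard basis by
\[
\alpha_B(e_{j_1}\wedge\dots\wedge e_{j_q})=\sum_{s=1}^qBe_{j_1}\wedge\dots\wedge\varphi(Be_{j_s})\wedge\dots\wedge Be_{j_q}\qquad(j_1<\dots<j_q).
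\]
Taking transposes with respect to the standard bases, we set
\begin{equation}\label{defc}
c(B)=\tfrac12\big(\alpha_B+(\alpha_{B^T})^T\big).
\end{equation}
The first term raises the exterior degree by one and the second lowers it by one. We shall see that $c(B)$ is an $e$-invariant of the map $B:\T^n\to\T^m$.

Consider the $KU$-modules which are finite wedges of copies of $KU$ and $\Sigma KU$. We work in their homotopy $2$-category, so we retain maps and homotopy classes of homotopies. Maps are classified up to homotopy by the even homomorphisms of homotopy groups. The homotopies between two homotopic maps form a torsor under the odd homomorphisms.

For a $\Z/2$-graded lattice $P=P_0\oplus P_1$, let $U(P)=U_0\vee U_1$, where $U_i$ has homotopy $P_i$ in degrees of parity $i$. Two maps which preserve these decompositions and agree on homotopy groups are joined by a unique homotopy which preserves them. Hence $U$ is a symmetric monoidal functor into our $2$-category.

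Rationally, $\Sigma^\infty\T^n_+$ is the free commutative algebra on $\Sigma\Q^n$, the summand on which the doubling map acts by $2$. This gives a symmetric monoidal equivalence
\[
\chi:(KU\wedge\T^n_+)_\Q\simeq U(\Lambda\Z^n)_\Q
\]
which is natural for all integer matrices. The splitting $\Sigma^\infty\T_+\simeq S^0\vee S^1$ at the base point gives an integral equivalence $\iota:KU\wedge\T_+\simeq U(\Lambda\Z)$, and a rational homotopy $\iota\simeq\chi$ which preserves the splitting. For general $n$ we take smash powers of these.

For each matrix $B$, the maps $\iota\circ(KU\wedge B)$ and $U(\Lambda B)\circ\iota$ are homotopic, and the naturality of $\chi$ provides a preferred rational homotopy between them. Its difference from an integral homotopy is an odd homomorphism $\Lambda\Z^n\to\Lambda\Q^m$. We write $e(B)$ for the class of this homomorphism modulo integral ones.

\begin{lemma}\label{lem-e}
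The class $e(B)$ is represented by $c(B)$.
\end{lemma}

\begin{proof}
By construction, $e$ vanishes on permutation matrices, and
\begin{equation}\label{leibniz}
\begin{aligned}
e(BB')&=e(B)\Lambda B'+\Lambda B\,e(B'),\\
e(B\oplus B')&=e(B)\otimes\Lambda B'+\Lambda B\otimes e(B').
\end{aligned}
\end{equation}
Modulo $2$ we have $\varphi(v+w)=\varphi(v)+\varphi(w)+v\wedge w$. Hence $v\mapsto\varphi(Bv)+\Lambda^2B\,\varphi(v)$ is linear modulo $2$, and $\alpha_B$ is its extension to a derivation along $\Lambda B$. It follows that $\alpha$ satisfies \eqref{leibniz} modulo $2$, and so $c$ satisfies it modulo $\Z$. Also $c$ vanishes on permutation matrices.

Every matrix is obtained by composition and direct sum from permutations and the maps $0\to\Z$, $\Z\to0$, $-1$, the sum $\mu:\Z^2\to\Z$ and the diagonal $\Delta:\Z\to\Z^2$. So it suffices to check these five. Our choice of splitting makes $e$ vanish on the first two. By \eqref{leibniz}, no $e(B)$ then has a component from or to $\Lambda^0$. Thus $e(-1)=0$, and each of $e(\mu)$ and $e(\Delta)$ has a single entry, which we must show is $\frac12$.

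The component $S^2\to S^1$ of $\mu$ is the Hopf map $\eta$. The entry of $e(\mu)$ compares its rational null-homotopy with a null-homotopy in $KU$. This is the complex $e$-invariant of $\eta$, which is $\frac12$ \cite{AdJ}.

The component $S^1\to S^1\wedge S^1$ of $\Delta$ is the diagonal of a square with collapsed boundary. The two triangles give two integral null-homotopies which differ by a generator, and the flip of the factors exchanges them. So the flip acts on the affine line of rational null-homotopies by $x\mapsto1-x$. The preferred null-homotopy is fixed, because $\chi$ is symmetric monoidal, and hence it is $\frac12$.
\end{proof}

Now take $k=2$. Write $\Lambda=\Lambda\Z^d$ and $T_i=1-\varepsilon_i\Lambda A_i$, and put
\[
h=[\Lambda A_1,c(A_2)]-[\Lambda A_2,c(A_1)].
\]
Since $A_1A_2=A_2A_1$, \eqref{leibniz} shows that $h$ is an integer matrix.

\begin{thm}\label{thm-pair}
Let $A_1,A_2\in M_d(\Z)$ commute and have nonzero determinants. Define $D$ on $\Lambda\oplus\Lambda^{\oplus2}\oplus\Lambda$ by
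\[
D(x;\,y_1,y_2;\,z)=(0;\ -T_2x,\ T_1x;\ T_1y_1+T_2y_2+hx).
\]
Give $\Lambda^q\Z^d$ parity $q+d$ in the outer summands and $q+d+1$ in the middle one. Then $K_*(\OA)\cong\ker D/\operatorname{im}D$ as $\Z/2$-graded groups.
\end{thm}

\begin{proof}
By the last assertion of Proposition~\ref{prop-model}, the map $(S^\varepsilon\wedge\T^d_+)_{h\N^2}\to Y$ is a homology isomorphism, and so an equivalence. Use $\iota$ to identify $KU\wedge\T^d_+$ with $Z:=U(\Lambda)$. By Lemma~\ref{lem-e}, we can choose integral homotopies from $KU\wedge A_i$ to $U(\Lambda A_i)$ which differ from the preferred rational ones by exactly $c(A_i)$. The preferred homotopies carry the commutation of $A_1$ and $A_2$ to the commutation homotopy supplied by $U$. The integral ones therefore carry it to that homotopy altered by
\[
\pm\big(c(A_1)\Lambda A_2+\Lambda A_1c(A_2)-c(A_2)\Lambda A_1-\Lambda A_2c(A_1)\big)=\pm h.
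\]
Since $\pi_1KU=0$, smashing with $S^\varepsilon$ just multiplies $\Lambda A_i$ by $\varepsilon_i$ and $h$ by $\varepsilon_1\varepsilon_2$. So $KU\wedge Y$ is the total cofibre of the square with edges $U(T_i)$, with its standard homotopy altered by $\pm h$.

Let $\partial_2:\Lambda\to\Lambda^{\oplus2}$ and $\partial_1:\Lambda^{\oplus2}\to\Lambda$ be the Koszul differentials, and let $Z'$ be the cofibre of $U(\partial_1)$. Then $KU\wedge Y$ is the cofibre of a map $\phi:\Sigma Z\to Z'$. The decomposition of $Z$ decomposes $Z'$ into two summands, and in each of them the kernel and cokernel of $\partial_1$ contribute in opposite parities. This identifies $\pi_*Z'$ with $\coker\partial_1\oplus\ker\partial_1$. For the standard homotopy, $\phi$ preserves the decompositions, so $\phi_*=(0,\partial_2)$. Altering the homotopy adds the composite of $\pm h$ with $Z\to Z'$. Thus
\[
\phi_*(x)=(\pm hx+\operatorname{im}\partial_1,\ \partial_2x).
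\]
Since $\ker\phi_*$ is free, $K_*(Y)\cong\coker\phi_*\oplus\ker\phi_*$, and the sign is immaterial. The long exact sequence of the subcomplex $\{x=0\}$ gives the same description of the homology of $D$. Proposition~\ref{prop-model} supplies the shift by $d$.
\end{proof}

\section{Primes at which no correction is needed}

In this section $k$ is arbitrary and $p$ is a fixed prime. All spectra are $p$-completed, and homology theories have coefficients in $\Z_p$. We write $\ell$ for the Adams summand of connective $K$-theory $ku$. Thus $\pi_*\ell=\Z_p[v_1]$ with $v_1$ of degree $2p-2$, and $KU$ is a wedge of suspensions of $\ell[v_1^{-1}]$ \cite{AdL}.

For a $\Z_p$-lattice $L$, put $X(L)=\Sigma^\infty BL_+=\Sph\vee\bar X(L)$. This is a finite wedge of spheres whose homology and $K$-homology are naturally $\Lambda L$. The $(p-1)$st roots of unity in $\Z_p$ act on the functor $\bar X$, and split it into eigensummands:
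\begin{equation}\label{weights}
\bar X=X_1\vee\dots\vee X_{p-1},\qquad H_*(X_a(L))=\bigoplus_{q\ge1,\ q\equiv a\ (p-1)}\Lambda^qL.
\end{equation}
From now on $L=\varprojlim N/p^rN$, which has rank at most $d$. The map $BN\to BL$ is an isomorphism in mod $p$ homology. Hence $Y=(S^\varepsilon\wedge X(L))_{h\Z^k}$, and $H_r(\Z^k,\varepsilon\otimes\Lambda^qL)=H_{r,q}\otimes\Z_p$. By finite generation, we can check \eqref{koszul} at $p$ after tensoring with $\Z_p$.

\subsection{Few matrices}

\begin{prop}\label{prop-k}
If $p>k$, then \eqref{koszul} holds at $p$.
\end{prop}

\begin{proof}
The splittings of $KU$ and $X(L)$ decompose the spectral sequence $H_r(\Z^k,K_s(S^\varepsilon\wedge X(L)))\Rightarrow K_{r+s}(Y)$ and its abutment. In each summand, $s$ lies in a single class modulo $p-1$, and $0\le r\le k\le p-1$. A nonzero differential would have length at least $p$, so there is none. If two terms contribute to the same total degree, they have $r=0$ and $r=k=p-1$. The second is the quotient, and it is free because it is a top Koszul homology group. So the extension splits.
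\end{proof}

\subsection{Odd primes larger than $d$}
Here we assume that $p$ is odd and $d<p$, and write $X_q$ for $X_q(L)$. Then $H_*(X_q)=\Lambda^qL$. Let $\Delta_q:X_q\to X_1^{\wedge q}$ for $q<p$, and $\Delta_p:X_1\to X_1^{\wedge p}$, be the components of the iterated reduced diagonal. For $q<p$, composing $\Delta_q$ with the Pontryagin product gives $q!$ on homology, so $\Delta_q$ is naturally split injective.

We first show that all but a few generators act almost trivially. The proof begins with a standard general position argument.

\begin{lemma}\label{lem-flag}
Suppose that $\Z_p^k$ acts continuously on $L$. Then there are a basis of $\Z_p^k$, an integer $k_0\le k$ and an invariant sublattice $L'$ with $L/L'$ torsion-free, such that the last $k-k_0$ basis vectors act as $1+C_i$ with $C_iL\subset L'$ and $C_iL'=0$. We can arrange that either $k_0\le p-2$, or $k_0\le p$ and $L'=0$.
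\end{lemma}

\begin{proof}
Let $\mathcal A$ be the commutative $\Q_p$-algebra generated by the action. Choose $v\in L\otimes\Q_p$ such that $W=\mathcal Av$ has the largest possible dimension $b$, and let $I$ be the annihilator of $v$. Then $IW=0$. We claim that $IL\subset W$. Let $a_1v,\dots,a_bv$ be a basis of $W$, and suppose that $a\in I$ and $aw\notin W$. For generic $t$, the vectors $a_i(v+tw)$ and $a(v+tw)=taw$ are independent, which contradicts the choice of $v$.

Let $k_0$ be the least number of generators of the image of $\Z_p^k$ in $(\mathcal A/I)^\times$. We choose a basis whose last $k-k_0$ vectors map to $1$, so that $C_i\in I$. The image has rank at most $\dim\mathcal A/I=b\le p-1$. It has torsion only if $\mathcal A/I$ is the field $\Q_p(\zeta_p)$, and then $b=p-1$ and the torsion is cyclic. If $b<\rank L$, then $k_0\le p-2$, and we take $L'=L\cap W$. Otherwise $I=0$ and $k_0\le p$, and we take $L'=0$.
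\end{proof}

Given $L'$, define a filtered spectrum $F$ by $F^j=X_1(L)$ for $j\le0$, $F^1=X_1(L')$, and $F^j=0$ for $j\ge2$. Its graded pieces are wedges of circles, with homology $L/L'$ and $L'$. We multiply filtered spectra by Day convolution, for which the underlying spectrum and the associated graded are both symmetric monoidal.

\begin{lemma}\label{lem-add}
Suppose that a monoid $P$ acts linearly on $L$, preserving $L'$. Let $C$ commute with $P$ and satisfy $CL\subset L'$ and $CL'=0$. Then $X_1(1+C)$ and $1+X_1(C)$ are $P$-equivariantly homotopic.
\end{lemma}

\begin{proof}
On $X_1^{\wedge p}$, let $f_i$ be $X_1(C)$ acting on the $i$th factor, let $\tau$ exchange the first and last factors, and let $\Pi$ be the idempotent which averages over permutations of the first $p-1$ factors. Then $\Delta_p=\Pi\Delta_p=\tau\Delta_p$. We claim that $f_p\Delta_p=0$. The image of $\Pi$ has homology $\Lambda^{p-1}L\otimes L$, so we may assume that $\rank L=p-1$.

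Averaging also defines a summand $S$ of $F^{\wedge(p-1)}$. The homology of its associated graded is $\Lambda^{p-1}(L/L'\oplus L')$, which lies in the single filtration $j=\rank L'$. So $S^j=S^0$ and $S^{j+1}=0$, and every self-map of $S$ which raises filtration is null on $S^0$. Since $C$ raises the filtration of $F$, we get $\Pi f_1\Pi=0$. Therefore
\[
0=\Pi f_1\Pi\Delta_p=\Pi f_1\tau\Delta_p=\Pi\tau f_p\Delta_p=(\Pi\tau\Pi)f_p\Delta_p.
\]
The sum of all $p!$ permutations is $(p-1)!\,(\Pi+(p-1)\Pi\tau\Pi)$, and it vanishes on homology because $\Lambda^pL=0$. So $\Pi\tau\Pi$ is invertible on the image of $\Pi$. As $f_p\Delta_p=\Pi f_p\Delta_p$, the claim follows.

The map $1+C$ is the composite of the diagonal, $1\times C$ and addition. Hence $X_1(1+C)-1-X_1(C)$ factors through the composite of the reduced diagonal with $1\wedge\bar X(C)$. By \eqref{weights}, the only components of this composite are maps $X_1\to X_a\wedge X_b$ with $a+b=p$. Following one of them by the split injection $\Delta_a\wedge\Delta_b$ gives $f_{a+1}\cdots f_p\Delta_p=0$.
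\end{proof}

Call a finite spectrum $Z$ \emph{split} if $ku_n(Z)\to H_n(Z)$ is split surjective for every $n$. Retracts of split spectra are split. If $Z$ is split, the sections give a map from a wedge $M$ of Moore spectra to $ku\wedge Z$. The resulting map $ku\wedge M\to ku\wedge Z$ is an equivalence modulo the Bott element, and hence an equivalence. Thus $K_j(Z)\cong\bigoplus_{n\equiv j}H_n(Z)$.

\begin{prop}\label{prop-d}
If $p$ is odd and $p>d$, then \eqref{koszul} holds at $p$.
\end{prop}

\begin{proof}
By \eqref{weights}, $H_n(Y)=\bigoplus_{r+q=n}H_{r,q}\otimes\Z_p$. So it suffices to show that $Y$ is split. Choose an even integer $u$ prime to $p$ such that every $A_i^u$ is unipotent on $L/pL$. The transfer makes $Y$ a retract of the homotopy orbits for $u\Z^k$. So we may assume that $\varepsilon$ is trivial and that the action extends to $\Z_p^k$. For any basis of $\Z_p^k$, the corresponding map $\Z^k\to\Z_p^k$ is an isomorphism on homology with coefficients in $\F_p$, and hence in every finite unipotent $\F_p$-module. So $Y$ is unchanged if we use the basis of Lemma~\ref{lem-flag}. Put $m=k-k_0$. Since $X_q$ is a retract of $X_1^{\wedge q}$, it remains to show that $Z=(X_1^{\wedge q})_{h\N^k}$ is split for $0\le q<p$.

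We work with spectra carrying an action of the first $k_0$ generators. An action of the other $m$ is a module structure over $\Sph[t]^{\wedge m}$, where $\Sph[t]=\Sigma^\infty\N_+$ is the free associative ring spectrum on one generator. Let $R$ be the free associative filtered ring spectrum on a generator $s$ of filtration one, and identify its underlying ring with $\Sph[t]$ by $t=1+s$. The commuting maps $C_i$ make $F$ a filtered $R^{\wedge m}$-module.

The underlying $\Sph[t]^{\wedge m}$-module of $F$ is $X_1$ with its given action. To see this, we change one variable at a time. At the $j$th step, let $P=\N^{k-1}$ act on $L$ by the first $k_0$ generators and by $C_1,\dots,C_{j-1},1+C_{j+1},\dots,1+C_m$. An action of $P\times\N$ is an action of $P$ together with an equivariant self-map, and homotopic self-maps give equivalent actions. So Lemma~\ref{lem-add} allows us to replace $X_1(1+C_j)$ by $1+X_1(C_j)$.

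Put $E=F^{\wedge q}$, and make it an $R^{\wedge m}$-module using, in each variable, the filtered ring map $R\to R^{\wedge q}$ with $s\mapsto(1+s)^{\wedge q}-1$. By freeness, the underlying ring map is the diagonal $t\mapsto t^{\wedge q}$. So the underlying module of $E$ is $X_1^{\wedge q}$ with the diagonal action. The graded pieces of $E$ are wedges of $q$-spheres. Hence each $E^j$ is such a wedge, and $H_q(E^j)\subset H_q(E^0)$. Also $E^j=0$ for $j>w$, where $w=q$ in the first case of Lemma~\ref{lem-flag} and $w=0$ in the second. In both cases $k_0+w\le2p-3$.

Fix $n$, and let $W\to Z$ be stage $n-k_0$ of the filtered spectrum $(\Sph\wedge_{R^{\wedge m}}E)_{h\N^{k_0}}$, where $s$ acts on $\Sph$ by zero. On cellular chains, this map is the inclusion into the Koszul complex of the subcomplex
\[
\bigoplus_{I\subset\{1,\dots,k_0\}}\ \bigoplus_{J\subset\{1,\dots,m\}}H_q(E^{\,n-k_0-|J|}),
\]
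whose $(I,J)$ term has degree $q+|I|+|J|$. The subcomplex contains everything in degrees at least $q+n$, so $H_{q+n}(W)\cong H_{q+n}(Z)$. It vanishes in degrees below $q+n-k_0-w$, and so below $q+n-(2p-3)$. Since the fibre of $\ell\to H\Z_p$ is $\Sigma^{2p-2}\ell$, the map $\ell_{q+n}(W)\to H_{q+n}(W)$ is bijective. This provides a section of $ku_{q+n}(Z)\to H_{q+n}(Z)$.
\end{proof}

\subsection{The prime $2$ in dimensions one and two}

\begin{lemma}\label{lem-cyclic}
Let $p=2$, and let $Z$ be a wedge of at most two spheres of the same dimension. Suppose that $\N^{k+1}$ acts on $Z$ with generators $t_1,\dots,t_k,x$, and that $H=H_*(Z)$ is a cyclic $\Z_2[x]$-module. Then $K_*(Z_{h\N^k})\cong H_*(Z_{h\N^k})$ as $\Z/2$-graded groups, where $\N^k$ is generated by the $t_i$.
\end{lemma}

\begin{proof}
For $k\le2$, the homotopy orbit spectral sequence has at most three columns, and its rows all have the same parity. So it has no differentials, and its only extension has a free quotient.

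Suppose that $k>2$. We have $H\cong\Z_2[x]/(f)$ with $f$ monic of degree at most $2$, and $t_i$ acts as a polynomial $f_i(x)$. By Nakayama's lemma we can renumber so that
\[
g=(t_k-1)-\sum_{i<k}a_i(t_i-1)
\]
vanishes on $H$ for some $a_i\in\Z_2$. Let $P$ be generated by $t_1,\dots,t_{k-1},x$, and let $E$ be the spectrum of $P$-equivariant self-maps of $Z$. It is finite, and $H_{-s}(E)=\Ext^s_{\Z_2[P]}(H,H)$. Since $H$ is the quotient of $\Z_2[P]$ by the regular sequence $f$, $t_i-f_i(x)$, these groups are sums of copies of $H$. So $H_*(E)$ is torsion-free, and hence so is $K_*(E)$.

The class $g\in\pi_0E$ vanishes in homology, so it is torsion, and it vanishes in $K_0(E)$. For $i<k$, the map $t_i-1$ is null on $Z_{h\N^{k-1}}$. Thus $t_k-1$ is null on $KU\wedge Z_{h\N^{k-1}}$, and
\[
K_*(Z_{h\N^k})\cong K_*(Z_{h\N^{k-1}})\oplus K_{*-1}(Z_{h\N^{k-1}}).
\]
The same holds in homology, and the lemma follows by induction.
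\end{proof}

\begin{thm}\label{thm-positive}
Let $A_1,\dots,A_k\in M_d(\Z)$ commute and have nonzero determinants. Then \eqref{koszul} holds at every prime $p>\min(k,d)$. If $k=1$ or $d\le2$, it holds integrally.
\end{thm}

\begin{proof}
By Propositions~\ref{prop-k} and~\ref{prop-d}, only the case $p=2$, $d\le2$ remains. It suffices to decompose $X(L)$ equivariantly into spectra satisfying the hypotheses of Lemma~\ref{lem-cyclic}, since smashing with $S^\varepsilon$ preserves those hypotheses. If $L$ is a sum of invariant lattices of rank at most one, then $X(L)$ is an equivariant wedge of spheres, and we take $x=1$.

Otherwise $L$ has rank two. We can choose an endomorphism $\xi$ of $L$, not scalar modulo $2$, with every $A_i$ in $\Z_2[\xi]$. Then $L$ is cyclic over $\Z_2[\xi]$. Since $L$ is indecomposable, $\xi$ does not have both $0$ and $1$ as eigenvalues modulo $2$. After adding $1$ if necessary, we may assume that $\xi$ is invertible, and we let $x$ act by $\xi$.

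We now use Poincar\'e duality for the group $G=BL$ \cite[Theorems~3.1.4 and~3.3.4]{Ro}. It says that $S^{adG}=X(L)^{hG}$ is invertible, and that there is a natural equivalence $X(L)\simeq S^{adG}\wedge DX(L)$, where $D$ denotes the Spanier--Whitehead dual. Since $\Sph$ is a natural retract of $DX(L)$, the top sphere $S^{adG}$ is an equivariant retract of $X(L)$, and hence of $\bar X(L)$. So $X(L)\simeq\Sph\vee M\vee S^{adG}$ with $H_*(M)=L$, as required.
\end{proof}

\section{Primes at which a correction is needed}

In this section $G=\Z^n$ has basis $g_1,\dots,g_n$. The cohomology of a $G$-module $M$ is computed by
\[
C^*(M)=\Lambda(\vartheta_1,\dots,\vartheta_n)\otimes M,\qquad\partial=\sum\vartheta_i(g_i-1).
\]
For an $\F_p[G]$-module $V$ there is an exact Koszul complex
\begin{equation}\label{kos}
0\to\Lambda^pV\xrightarrow{\kappa}V\otimes\Lambda^{p-1}V\xrightarrow{\kappa}\cdots\xrightarrow{\kappa}S^{p-1}V\otimes V\xrightarrow{\kappa}S^pV\to0.
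\end{equation}
Composing the Frobenius map $V\to S^pV$, $v\mapsto v^p$, with the iterated connecting map $\delta$ of \eqref{kos} gives, for every $\F_p[G]$-module $M$, a map
\[
\rho:H^i(G,V\otimes M)\to H^{i+p-1}(G,\Lambda^pV\otimes M).
\]

\begin{prop}\label{prop-criterion}
Let $G$ act unipotently on $\Z$-lattices $L_1$ and $L_2$, and put $V_i=L_i/pL_i$. Suppose that $\rho\neq0$ for $V=V_1$ and $M=\Lambda^bV_2$, for some $b\ge0$. Then for all $k>n$ and $d\ge\rank L_1+\rank L_2$ there are $k$ independent commuting dilation matrices in $M_d(\Z)$ for which \eqref{koszul} fails at $p$.
\end{prop}

\begin{proof}
After adding a trivial summand to $L_2$ and trivially acting generators to $G$, we may assume that $k=n+1$ and $\Z^d=L_1\oplus L_2$. Choose distinct primes $m_1,\dots,m_k\equiv1\pmod{p^2}$, and put
\[
A_i=m_ig_i\quad(i<k),\qquad A_k=m_k\big((1+p)1_{L_1}\oplus1_{L_2}\big).
\]
These are commuting dilation matrices with positive determinants, and their eigenvalues on $L_1$ show that they are independent.

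Let $\beta=\dim H^*(G,\Lambda V_1\otimes\Lambda V_2)$. For a finitely generated abelian group $H$, put $\lambda(H)=\dim H/pH+\dim H[p]$. Since $A_k\equiv1\pmod p$, the universal coefficient theorem gives $\lambda(\HH_*(A))=2\beta$. Proposition~\ref{prop-model} and the mod $p$ Atiyah--Hirzebruch spectral sequence give $\lambda(K_*(\OA))\le\dim H_*(\Gamma,\F_p)$. So it suffices to show that $\dim H_*(\Gamma,\F_p)<2\beta$.

Write $N=N_1\oplus N_2$. Let $B_i$ be the normalised bar complex of $\F_p[N_i]$, filtered by powers of the augmentation ideal. Then $\gr B_i$ is the bar complex of the symmetric algebra $S(V_i)$, so the homology of $\gr^aB_i$ is $\Lambda^aV_i$ in degree $a$. These classes are represented by the antisymmetrised cycles, which also give a basis of $H_*(B_i)$. We may therefore divide $B_i$ by filtration $d+1$ without changing its homology. Note that $d\ge p$, because $\Lambda^pV_1\ne0$.

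Now $H_*(\Gamma,\F_p)$ is, up to regrading, the homology of the cone of $A_k-1$ on $C:=C^*(B_1\otimes B_2)$, where $g_i$ acts by $A_i$. The first page of the spectral sequence of the finite filtration of $C$ is $H^*(G,\Lambda V_1\otimes\Lambda V_2)$. If this spectral sequence does not degenerate, then $\dim H(C)<\beta$, and we are done. So suppose that it does.

For $v\in N_1$ and $y=[v]-1$, we have $A_ky=(1+y)^{m_k(1+p)}-1\equiv y+y^p$ modulo $y^{p+1}$. So $A_k-1$ raises the filtration of $B_1$ by $p-1$, and the induced map $V_1=\gr^1B_1\to\gr^pB_1$ is the Frobenius map into $S^pV_1$. On $B_2$ it raises the filtration by at least $p$. Antisymmetrisation maps \eqref{kos}, with its left-hand term removed, quasi-isomorphically into $\gr^pB_1$. Hence $\pm\rho$ is a component of the map induced by $A_k-1$ on the first page. By degeneration, $A_k-1$ is nonzero on $H(C)$, and the homology of its cone has dimension less than $2\beta$.
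\end{proof}

To evaluate $\rho$ we use leading terms. In the next lemma the scalars may be any field of characteristic $p$. The modules have finite decreasing filtrations which are raised by each $g_i-1$, so $\partial$ induces a differential of degree one on the associated graded.

\begin{lemma}\label{lem-leading}
Suppose that $M$ vanishes in positive filtration. Let $y\in C^i(S^pV\otimes M)$ be a cocycle of filtration $0$ with leading term $z^pu$, where $z\in\gr^0V$ and $u\in\Lambda^i(\vartheta)\otimes\gr^0M$. Then $\delta[y]$ is represented by a cocycle of filtration $p-1$ with leading term $\pm z\wedge(\partial z)^{p-1}u$.
\end{lemma}

\begin{proof}
On the graded-commutative algebra $\Lambda(\vartheta)\otimes S(\gr V)\otimes\Lambda(\gr V)$, the maps $\partial$ and $\kappa$ are anticommuting odd derivations. Let $\zeta$ be the copy of $z$ in $\Lambda(\gr V)$, and put $\omega=\partial\zeta$ and $b_j=z^{p-j}\zeta\omega^{j-1}$. Then $\kappa b_1=z^p$ and $\kappa\omega=-\partial z$, and for $1\le j<p$ we have
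\[
\partial b_j=z^{p-j}\omega^j+jz^{p-j-1}\zeta(\partial z)\omega^{j-1}=\kappa b_{j+1}.
\]
Also $\partial u=0$. The associated graded of \eqref{kos} is exact. So we can successively choose $y_j$, of filtration $j-1$ and with leading term $b_ju$, such that $\kappa y_1=y$ and $\kappa y_{j+1}=\partial y_j$. Then $y_p$ represents $\pm\delta[y]$.
\end{proof}

The next lemma provides an example with $n=p-1$, the least value allowed by Proposition~\ref{prop-k}. Put $e=3$ if $p=2$, and $e=p+2$ otherwise. Let $R=\F_p[x_1,\dots,x_n]$ and $\mathfrak m=(x_1,\dots,x_n)$, and let $g_i$ act by multiplication by $1+x_i$. We filter by degree.

\begin{lemma}\label{lem-psi}
Let $n=p-1$ and $V=R/\mathfrak m^e$. There is a $G$-map $\Psi:\Lambda^pV\to V$ which sends $w=1\wedge x_1\wedge\dots\wedge x_n$ to $1$, and maps filtration $n+j$ into $\mathfrak m^jV$ for every $j\geq 0$.
\end{lemma}

\begin{proof}
Let $x_i$ act on $R^{\otimes p}$ as the sum of its actions on the factors. A linear change of variables shows that $R^{\otimes p}$ is a free $R$-module. The $n$ middle terms of \eqref{kos}, formed with $R$ in place of $V$, are summands of it. By Hilbert's syzygy theorem, $E=\Lambda^pR$ is a free graded $R$-module. Its lowest degree is $n$, and $w$ spans that degree.

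The kernel of $E\to\Lambda^pV$ starts in degree $n+e-1$. Its part $K$ in that degree consists of the elements
\[
w_u=\sum_{l=1}^n1\wedge x_1\wedge\dots\wedge x_{l-1}\wedge u_l\wedge x_{l+1}\wedge\dots\wedge x_n,
\]
where $u=(u_l)$ is a vector of forms of degree $e$. We claim that $K\cap\mathfrak mE=0$. For $p=2$, $K$ is spanned by $1\wedge x^3$, while $\mathfrak mE$ is spanned in that degree by $1\wedge x^3+x\wedge x^2$.

Let $p$ be odd, and suppose that $w_u\in\mathfrak mE$. View $w_u$ as an alternating polynomial in points $y_0,\dots,y_n\in\overline\F_p^{\,n}$. It is the coefficient of $t$ in the determinant with rows $(1,y_j+tu(y_j))$, and it vanishes when $\sum y_j=0$. On that locus, adding all the rows to the first shows that it is the determinant with rows $(0,\sum_ju(y_j))$, $(1,y_1),\dots,(1,y_n)$. Consequently, for every nonzero linear form $\nu$,
\[
\sum_j\nu(u(y_j))=0\quad\text{whenever }\nu(y_0)=\dots=\nu(y_n)=1\text{ and }\sum_jy_j=0.
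\]
Indeed, this is the vanishing of the determinant when $y_1,\dots,y_n$ are independent, and such configurations are dense.

Move $y_0$ and $y_1$ in opposite directions along $a\in\ker\nu$. Since $n\ge2$, these two points are arbitrary in $\{\nu=1\}$, so the derivative $\partial_a(\nu\circ u)$ is constant there. By homogeneity it is a multiple of $\nu^{e-1}$. Evaluating at $a$ and using Euler's identity gives $e\,\nu(u(a))=0$. So $u(a)$ is always proportional to $a$, and $u_l=fx_l$ for some form $f$ of degree $e-1$. Then $\partial_af$ is a multiple of $\nu^{e-2}$, and evaluating at $a$ gives $(e-1)f(a)=0$. Thus $u=0$, and the claim is proved.

We can therefore choose a homogeneous $R$-basis of $E$ containing $w$ and a basis of $K$. In the diagonal action of $G$, the operator $g_i-1$ agrees with $x_i$ up to terms of higher degree. So the elements $(g-1)^\mu b$, with $b$ in our basis and $|\mu|+\deg b<n+e$, form a basis of $E/E_{\ge n+e}$. Send $(g-1)^\mu w$ to $x^\mu$, and the others to $0$. This map is equivariant, has the stated effect on filtrations, and kills $K$. So it factors through $\Lambda^pV$.
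\end{proof}

\begin{thm}\label{thm-negative}
Let $p$ be a prime. In each of the following cases there are $k$ independent commuting dilation matrices in $M_d(\Z)$ for which \eqref{koszul} fails at $p$:

\smallskip
\textnormal{(1)} $k\ge p$, and $d$ is sufficiently large in terms of $p$;

\smallskip
\textnormal{(2)} $k\ge2p-1$, and $d\ge\min\big(2p,\ p+1+4\lceil\sqrt{p-1}\,\rceil\big)$.
\end{thm}

\begin{proof}
We verify the hypothesis of Proposition~\ref{prop-criterion}.

(1) Take $n=p-1$ and $L_1=\Z[x_1,\dots,x_n]/(x_1,\dots,x_n)^e$. Let $L_2$ be the dual lattice, and take $b=1$. Give $M=V^*$ the dual filtration, so that $\gr^0M$ is spanned by the augmentation $1^*$. Frobenius sends the invariant element $\mathrm{id}\in V\otimes V^*$ to a cocycle with leading term $1^p\otimes1^*$. By Lemma~\ref{lem-leading}, $\rho(\mathrm{id})$ has a representative with leading term $\pm n!\,\vartheta_1\cdots\vartheta_n\,w\otimes1^*$. The functional $a\otimes f\mapsto f(\Psi a)$ is invariant, so it kills the coboundaries in top degree. It also kills filtration $n+1$, and it sends $w\otimes1^*$ to $1$. Thus $\rho(\mathrm{id})\neq0$.

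(2) Let $\mathfrak o$ be a quadratic order with $\mathfrak o/p\mathfrak o=\F_{p^2}$, and let $G=\mathfrak o^{p-1}$, so that $n=2p-2$. We choose each $g_i$ in one of the factors, and extend scalars to $\F=\F_{p^2}$. Let $\sigma,\bar\sigma:\mathfrak o\to\F$ be the two ring homomorphisms, and let $z,\bar z$ be the corresponding idempotents of $\mathfrak o\otimes\F$. An element $a\in\mathfrak o$ becomes $\sigma(a)z+\bar\sigma(a)\bar z$, so the $\F$-linear extension of Frobenius sends $z$ to $\bar z^p$. The elements
\[
\theta_j=\sum_i\sigma((g_i)_j)\vartheta_i,\qquad\bar\theta_j=\sum_i\bar\sigma((g_i)_j)\vartheta_i\qquad(1\le j<p)
\]
form a basis of $\Lambda^1(\vartheta)$. Write $\Theta=\prod\theta_j$ and $\bar\Theta=\prod\bar\theta_j$.

For $d\ge2p$, take $L_2=0$, and let $\gamma\in G$ act on $L_1=\mathfrak o\oplus\mathfrak o^{p-1}$ by $(a,m)\mapsto(a,m+a\gamma)$. Then $V\otimes\F$ has a basis consisting of $z,\bar z$ in degree $0$ and $v_j,\bar v_j$ in degree $1$, with $\partial z=\sum\theta_jv_j$ and $\partial\bar z=\sum\bar\theta_j\bar v_j$. So $\Theta z$ is a cocycle. By Lemma~\ref{lem-leading}, its image under $\rho$ has leading term
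\[
\pm(p-1)!\,\Theta\bar\Theta\;\bar z\wedge\bar v_1\wedge\dots\wedge\bar v_{p-1}.
\]
The last factor spans a trivial direct summand of $\Lambda^pV\otimes\F$, and projecting onto it shows that $\rho\neq0$.

For the other bound we may assume that $p$ is odd. Let $\gamma$ act on $L_1=\mathfrak o\oplus\Z^{p-1}$ by $(a,m)\mapsto(a,m+(\operatorname{Tr}(a\gamma_j))_j)$. Now $V\otimes\F$ has a basis $z,\bar z,v_j$, graded as before, with $\partial z=\sum\theta_jv_j$ and $\partial\bar z=\sum\bar\theta_jv_j$. Put $r=\lceil\sqrt{p-1}\,\rceil$. Let $Q(\gamma)$ be an $r\times r$ matrix with $\gamma_1,\dots,\gamma_{p-1}$ in fixed distinct positions and zeros elsewhere. Let $\gamma$ act on $L_2=\mathfrak o^r\oplus\mathfrak o^r$ by $(a,m)\mapsto(a,m+Q(\gamma)a)$. The total rank is $p+1+4r$.

Let $W=L_2\otimes_{\mathfrak o,\sigma}\F$, with its two halves in degrees $-1$ and $0$. Then $M=\Lambda^rW$ is a summand of $\Lambda^rV_2\otimes\F$. Let $u_0$ be the wedge of the basis vectors of the second half. If $\gamma_j$ is in position $(s,t)$, let $u_j$ be obtained from $u_0$ by replacing its $s$th factor with the $t$th basis vector of the first half. Then $\partial u_0=0$ and $\partial u_j=\theta_ju_0$, so $z\otimes u_0-\sum v_j\otimes u_j$ is invariant. By Lemma~\ref{lem-leading}, its image under $\rho$ has leading term
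\begin{equation}\label{lastterm}
\pm(p-1)!\,\bar\Theta\;\bar z\wedge v_1\wedge\dots\wedge v_{p-1}\otimes u_0.
\end{equation}

Each $g_i$ is a transvection on $V$ and on $W$. Hence on $\Lambda^pV\otimes M$ we have $g_i-1=D_i(1+\frac12D_i)$, where $D_i$ is the extension of $g_i-1$ as a derivation. Rescaling by the units $1+\frac12D_i$ identifies our complex with the one whose differential is $\sum\vartheta_iD_i$, and does not change leading terms. The coefficient of $\bar\theta_j$ in this differential replaces $\bar z$ by $v_j$, and kills the basis monomials which do not contain $\bar z$. So the monomial in \eqref{lastterm} occurs in no coboundary, and $\rho\neq0$.
\end{proof}

\section{Small matrices}

For $2\times2$ matrices the answer can be written in closed form.

\begin{cor}\label{cor-two}
Let $A_1,\dots,A_k\in M_2(\Z)$ be commuting dilation matrices, with $k\ge2$. Put $g=\gcd_i(|\det A_i|-1)$ and $Q=\Z^2/\sum_i(1-\varepsilon_iA_i)\Z^2$. Then for $j=0,1$,
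\[
K_j(\OA)\cong\begin{cases}
(\Z^2\oplus\Z/g\oplus Q)^{2^{k-2}}&\text{if every $\det A_i>0$,}\\
(\Z/2\oplus\Z/g\oplus Q)^{2^{k-2}}&\text{otherwise.}
\end{cases}
\]
\end{cor}

\begin{proof}
We apply Theorem~\ref{thm-positive}. The $r$th Koszul homology of $k$ integers with greatest common divisor $a$ is $(\Z/a)^{\binom{k-1}r}$ if $a\ne0$, and $\Z^{\binom kr}$ if $a=0$. This deals with $q=0$ and $q=2$.

For $q=1$ the groups are finite, and we compute over $\Z_p$. The operators lie in a ring $\Z_p[\xi]$ of rank two over which $\Z_p^2$ is cyclic. After a linear change of the sequence, all but two of them vanish. For the remaining two, $H_0=Q\otimes\Z_p$ and $H_2=0$, and $H_1$ is dual to the group $H_0$ of the transposed operators. Since $\xi$ is conjugate to its transpose, $H_1\cong H_0$. Hence $H_{r,1}\cong Q^{\binom{k-1}r}$.
\end{proof}

\begin{examples}
(1) Take $A_1=\big(\begin{smallmatrix}2&1\\-1&2\end{smallmatrix}\big)$ and $A_2=3\cdot1_2$. Then $g=4$ and $Q=\Z/2$, so both $K$-groups are $\Z^2\oplus\Z/4\oplus\Z/2$.

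\smallskip
(2) Take $A_1=\big(\begin{smallmatrix}0&1\\2&0\end{smallmatrix}\big)$ and $A_2=3\cdot1_2$. Then $g=1$ and $Q=0$, so both $K$-groups are $\Z/2$.

\smallskip
(3) Let $J$ be the unipotent $3\times3$ Jordan block, and take
\[
A_1=5\big(J\oplus(J^T)^{-1}\big),\qquad A_2=39\cdot1_3\oplus13\cdot1_3.
\]
This is the case $p=2$ of the construction in Theorem~\ref{thm-negative}(1). So $\OA$ is a Kirchberg algebra whose $K$-theory is given by Theorem~\ref{thm-pair}, and omitting the term $h$ gives the wrong groups.
\end{examples}

\end{document}
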